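\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\End}{\opname{End}}
\newcommand{\add}{\opname{add}}
\newcommand{\per}{\opname{per}}
\newcommand{\proj}{\opname{proj}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Ker}{\opname{Ker}}
\newcommand{\Cok}{\opname{Cok}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
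\newcommand{\HomD}{\Hom_{\D}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\md}{\mathcal{D}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mw}{\mathcal{W}}

\begin{document}

\title[Silting graphs of graded path algebras]{On silting graphs for graded path algebras and radical square zero algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that silting mutation is transitive for the path algebra of any non-positively graded finite quiver without oriented cycles of degree zero, and that every face of its silting graph is connected. The proof is a descent on the simple-minded collection dual to a silting object. It follows that every radical square zero algebra of finite global dimension is silting-connected. The assumption on the global dimension cannot be dropped: we give radical square zero algebras with two simple modules whose silting graph is a forest with infinitely many components.
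\end{abstract}
\maketitle

\section{Introduction}
Silting objects generalize tilting objects, and they have the advantage that every indecomposable direct summand can be mutated \cite{AI}. A triangulated category with a silting object therefore carries an exchange graph, its \emph{silting graph}. The vertices are the basic silting objects and the edges are the irreducible mutations. The category is \emph{silting-connected} if this graph is connected. In that case all silting objects, and in particular all tilting objects, can be produced from a single one by an explicit procedure. The problem of deciding which categories are silting-connected goes back to Aihara and Iyama \cite{AI}; see also \cite[Question 3.2]{Aihara}.

The answer is known to be positive for the following categories, among others:
\begin{itemize}
\item[(1)] perfect derived categories of local, hereditary and canonical algebras \cite{AI};
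\item[(2)] silting-discrete categories \cite{Aihara}, which include the perfect derived categories of representation-finite symmetric algebras \cite{Aihara} and of derived-discrete algebras of finite global dimension \cite{BPP}.
\end{itemize}
It is negative in general. Dugas \cite{Dugas} found counterexamples given by acyclic quivers with quadratic monomial relations.

The differential graded (dg) analogues of hereditary algebras are the path algebras of graded quivers, endowed with the zero differential. Fushimi \cite{Fushimi} recently proved that, for a connected acyclic graded quiver, such an algebra is silting-discrete exactly when the quiver is of Dynkin type, or of type $\widetilde{A}$ with different total degrees in the two directions. The argument of Aihara and Iyama for hereditary algebras does not apply to the remaining graded quivers. It uses that the summands of a silting object form an exceptional sequence, and this already fails for a graded Kronecker quiver (Remark \ref{r:kronecker}). To our knowledge, silting-connectedness of graded path algebras has remained open in general.

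In this note we settle the problem for every non-positively graded finite quiver without oriented cycles of degree zero (Theorem \ref{t:main}), and hence for every acyclic graded quiver (Corollary \ref{c:acyclic}). There is no restriction on the representation type. We prove more precisely that any two silting objects with a common direct summand are related by mutations which keep this summand. This is the silting version of the reachable-in-face property of \cite{FGLZ}. We also show that the silting objects between $A$ and $A[d]$ span a connected subgraph, and we bound their distance from $A$.

As an application, every radical square zero algebra of finite global dimension is silting-connected (Theorem \ref{t:rad2}). In infinite global dimension the statement is false, even with two simple modules (Theorem \ref{t:forest}). We do not classify the silting-connected algebras among those of infinite global dimension.

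Our method is to work with the simple-minded collection dual to a silting object \cite{KoY}, as was done for hereditary algebras in \cite{BRT}. Its members turn out to be exceptional graded modules, even when the silting summands are not exceptional. We mutate at a member of smallest dimension among those involved in a homomorphism of positive degree, and show that the total dimension drops. The use of a monomorphism or an epimorphism to force the vanishing of extensions is borrowed from Ringel's proof \cite{R94} that the braid group acts transitively on exceptional sequences.

\subsection*{Convention}
We fix an algebraically closed field $k$. Modules are right modules, and an arrow $\alpha\colon i\to j$ satisfies $\alpha=e_i\alpha e_j$. For a graded module $M$ we write $\dim M$ for its total dimension and $M(p)$ for the shift given by $M(p)^q=M^{p+q}$. Between graded modules, $\Hom$ and $\Ext^1$ without subscript are taken in the category of graded modules with maps of degree zero. A subcategory of an abelian category is \emph{wide} if it is closed under kernels, cokernels and extensions.

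\section{Preliminary}
\subsection{Silting graphs}
Let $\mt$ be a $\Hom$-finite Krull--Schmidt triangulated category over $k$. An object $T$ is \emph{silting} if $\Hom_\mt(T,T[p])=0$ for all $p>0$ and $\thick T=\mt$. For silting objects $T$ and $T'$, write $T\geq T'$ if $\Hom_\mt(T,T'[p])=0$ for all $p>0$.

Let $T=T_1\oplus\cdots\oplus T_n$ be a basic silting object with indecomposable summands $T_i$. The \emph{left mutation} and the \emph{right mutation} of $T$ at $T_i$ replace $T_i$ by the object $T_i^*$ in the triangle
\[
T_i\xrightarrow{f}B\to T_i^*\to T_i[1],\qquad\text{resp.}\qquad T_i^*\to B\xrightarrow{f}T_i\to T_i^*[1],
\]
where $f$ is a minimal left, resp.\ right, $\add(T/T_i)$-approximation.

We use the following facts from \cite[Section 2]{AI}. The relation $\geq$ is a partial order on the isomorphism classes of basic silting objects. The number $n$ is the rank of $K_0(\mt)$. Mutations of basic silting objects are basic silting objects, and left and right mutation are inverse to each other.

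\begin{definition}
The \emph{silting graph} $\mg(\mt)$ has the isomorphism classes of basic silting objects as vertices, and two vertices are adjacent if one is a mutation of the other. For a direct summand $U$ of a basic silting object, the \emph{face} $\mg_U(\mt)$ is the full subgraph on the silting objects having $U$ as a direct summand.
\end{definition}

Thus $\mg_0(\mt)=\mg(\mt)$. A finite-dimensional algebra $\Lambda$ is called silting-connected if $\mg(\mathsf{K}^b(\proj\Lambda))$ is connected.

\subsection{Graded path algebras}\label{ss:graded}
Let $Q$ be a finite quiver with vertices $1,\dots,n$ and a degree function $\deg\colon Q_1\to\Z$. We always assume that no oriented cycle of $Q$ has total degree zero. Let $A=kQ$, and let $\mh$ be the category of finite-dimensional graded $A$-modules.

The objects of $\mh$ are the finite-dimensional representations of the quiver with vertices $(i,q)\in Q_0\times\Z$ and an arrow $(i,q)\to(j,q+\deg\alpha)$ for each $\alpha\colon i\to j$ and $q\in\Z$. This quiver has no oriented cycles, and finitely many objects of $\mh$ are always supported on a finite full subquiver. Hence $\mh$ is a hereditary length category to which the theory of finite acyclic quivers applies. Its simple objects are the modules $S_i(p)$, where $S_i$ lies in degree zero, and
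\begin{equation}\label{e:ext-simples}
\dim\Ext^1(S_i,S_j(p))=\#\{\alpha\colon i\to j\mid\deg\alpha=-p\}.
\end{equation}
We write $\langle M,N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ for the Euler form.

\begin{lemma}[{\cite[Lemma 4.1]{HR}}]\label{l:HR}
Let $X,Y\in\mh$ be indecomposable with $\Ext^1(Y,X)=0$. Then every nonzero map $X\to Y$ is injective or surjective.
\end{lemma}

An indecomposable $X\in\mh$ with $\Ext^1(X,X)=0$ is called \emph{exceptional}. It satisfies $\End(X)=k$ by Lemma \ref{l:HR}. A sequence $(X_1,\dots,X_m)$ of exceptional modules is an \emph{exceptional sequence} if $\Hom(X_j,X_i)=0=\Ext^1(X_j,X_i)$ for $i<j$.

\begin{lemma}[{\cite[Lemma 5]{CB}}]\label{l:CB}
The smallest wide subcategory $\mc$ of $\mh$ containing an exceptional sequence $(X_1,\dots,X_m)$ is equivalent to the category of finite-dimensional representations of an acyclic quiver with $m$ vertices.
\end{lemma}

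The Gram matrix of the Euler form is unitriangular both on the $X_i$ and on the suitably ordered simple objects of $\mc$. So the classes $[X_i]$ form a basis of $K_0(\mc)$. We need the following numerical consequence.

\begin{lemma}\label{l:inequality}
Let $(X,Y)$ be an exceptional sequence with $a=\dim\Hom(X,Y)>0$, and put $x=\dim X$ and $y=\dim Y$. Then $axy<x^2+y^2$. In particular, $|y-ax|<y$ if $x<y$, and $|x-ay|<x$ if $y<x$.
\end{lemma}
\begin{proof}
A nonzero map $X\to Y$ is injective or surjective. As $\mh$ is hereditary, $\Ext^1(X,Y)$ is then a quotient of $\Ext^1(Y,Y)$ or of $\Ext^1(X,X)$. Hence $\langle X,Y\rangle=a$.

Let $\mc$ be as in Lemma \ref{l:CB}, with simple objects $E_1,E_2$ and their projective covers $P_1,P_2$ in $\mc$. The object $P=P_1^{\dim E_1}\oplus P_2^{\dim E_2}$ satisfies $\langle P,M\rangle=\dim M$ for all $M\in\mc$. Write $[P]=u[X]+v[Y]$. Pairing with $X$ and with $Y$ gives $x=u$ and $y=au+v$. Therefore
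\[
0<\dim P=\langle P,P\rangle=ux+vy=x^2+y^2-axy.
\]
If $x<y$, this yields $0<ax<2y$. The case $y<x$ is symmetric.
\end{proof}

Now regard $A$ as a dg algebra with zero differential. Let $\D=\D(A)$ be its derived category, let $\per A=\thick A$, and let $\md\subseteq\D$ consist of the objects with finite-dimensional total cohomology. We view a graded module $M$ as a dg module with zero differential, so that $M[1]=M(1)$. A morphism $f$ in $\D$ is a \emph{ghost} if $H^*f=0$. The next lemma is well known (cf.\ \cite{KYZ,KaY}); we recall its proof.

\begin{lemma}\label{l:formal}
\begin{itemize}
\item[(1)] Every object of $\D$ is isomorphic to its cohomology.
\item[(2)] For graded modules $M,N$ and $p\in\Z$, there is an exact sequence
\[
0\to\Ext^1(M,N(p-1))\to\HomD(M,N[p])\xrightarrow{H^*}\Hom(M,N(p))\to0 .
\]
\item[(3)] The composite of two ghosts is zero.
\end{itemize}
\end{lemma}
\begin{proof}
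A graded module $M$ has a resolution $0\to P_1\to P_0\to M\to0$ by direct sums of shifts of the modules $e_iA$. This gives a triangle $P_1\to P_0\to M\to P_1[1]$. For $i=0,1$ and any $X\in\D$, we have $\HomD(P_i,X)=\Hom(P_i,H^*X)$.

If $M=H^*X$, the map $P_0\to M$ lifts to $P_0\to X$. The lift vanishes on $P_1$, so it factors through a morphism $M\to X$, which is the identity on cohomology. This proves (1). Applying $\HomD(-,N[p])$ to the triangle gives (2). Finally, a ghost with source $M$ factors through $P_1[1]$, and every ghost with source $P_1[1]$ is zero. This proves (3).
\end{proof}

From now on we identify the objects of $\md$ with those of $\mh$. By (1), the cone of a homomorphism $f$ of graded modules is isomorphic to $\Cok f\oplus(\Ker f)(1)$.

\subsection{Dual collections}\label{ss:dual}
In this subsection we assume in addition that $\deg\alpha\leq0$ for all arrows $\alpha$. Then every homogeneous component of $A$ is finite-dimensional. Hence $\per A$ is $\Hom$-finite and Krull--Schmidt, with silting object $A$.

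Let $T=T_1\oplus\cdots\oplus T_n$ be a basic silting object of $\per A$. By \cite[Theorem 1.3]{HKM}, the subcategories
\begin{align*}
\D_T^{\leq0}&=\{X\mid\HomD(T,X[p])=0\text{ for }p>0\},\\
\D_T^{\geq0}&=\{X\mid\HomD(T,X[p])=0\text{ for }p<0\}
\end{align*}
form a $t$-structure on $\D$, and $\HomD(T,-)$ identifies its heart with the category of all $\End_\D(T)$-modules. Since $\thick T=\thick A$, an object $X$ lies in $\md$ if and only if $\bigoplus_p\HomD(T,X[p])$ is finite-dimensional. So the $t$-structure restricts to a bounded one on $\md$, with heart $\ma_T\simeq\mod\End_\D(T)$.

The simple objects $L_1,\dots,L_n$ of $\ma_T$ form the \emph{dual collection} of $T$. They are characterized by
\begin{equation}\label{e:dual}
\dim\HomD(T_i,L_j[p])=\delta_{ij}\delta_{p0},
\end{equation}
and they satisfy
\begin{equation}\label{e:smc}
\HomD(L_i,L_j[p])=0\quad(p<0),\qquad\dim\HomD(L_i,L_j)=\delta_{ij}.
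\end{equation}
For instance, the dual collection of $A$ is $S_1,\dots,S_n$. The two lemmas below are versions of results of Koenig and Yang \cite{KoY} on finite-dimensional algebras. We give proofs in our setting.

\begin{lemma}\label{l:order}
Let $T$ and $T'$ be basic silting objects with dual collections $(L_i)$ and $(L'_i)$, and let $U$ be a common direct summand, possibly zero. The following are equivalent:
\begin{itemize}
\item[(a)] $T\geq T'$;
\item[(b)] $L_i\in\D_{T'}^{\geq0}$ for all $i$;
\item[(b$'$)] $L_i\in\D_{T'}^{\geq0}$ for all $i$ with $T_i\notin\add U$;
\item[(c)] $L'_i\in\D_T^{\leq0}$ for all $i$.
\end{itemize}
In particular, $A\geq T\geq A[d]$ if and only if every $L_i$ is concentrated in degrees $-d,\dots,0$.
\end{lemma}
\begin{proof}
Condition (a) says that $T'\in\D_T^{\leq0}$. So it implies (b), and hence (b$'$).

Suppose that (a) fails. As $T$ and $T'$ are perfect, there is a largest $q$ with $\HomD(T,T'[q])\neq0$, and $q>0$. Then $T'[q]\in\D_T^{\leq0}$, and its zeroth cohomology with respect to $T$ is a nonzero object of $\ma_T$. Choose a simple quotient $L_i$ of this object. Then $\HomD(T',L_i[-q])\neq0$ and $\HomD(T_i,T'[q])\neq0$. Since $\HomD(U,T'[q])=0$, we have $T_i\notin\add U$. So (b$'$) fails.

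Condition (b) means that $\md\cap\D_T^{\geq0}\subseteq\D_{T'}^{\geq0}$, and (c) means that $\md\cap\D_{T'}^{\leq0}\subseteq\D_T^{\leq0}$. These are equivalent, by taking orthogonals in $\md$. For the last assertion, apply (c) to the pair $(A,T)$ and (b) to the pair $(T,A[d])$.
\end{proof}

\begin{lemma}\label{l:mutation}
Assume that $\HomD(L_i,L_i[1])=0$. Let $T^*$ be a mutation of $T$ at $T_i$, with dual collection $(L_j^*)$.
\begin{itemize}
\item[(1)] For the left mutation, $L_i^*=L_i[1]$. For $j\neq i$, there is a triangle
\[
L_j^*\to L_j\xrightarrow{f}L_i[1]^a\to L_j^*[1]
\]
in which the components of $f$ form a basis of $\HomD(L_j,L_i[1])$.
\item[(2)] For the right mutation, $L_i^*=L_i[-1]$. For $j\neq i$, there is a triangle
\[
L_i[-1]^a\xrightarrow{f}L_j\to L_j^*\to L_i^a
\]
in which the components of $f$ form a basis of $\HomD(L_i[-1],L_j)$.
\end{itemize}
\end{lemma}
\begin{proof}
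We prove (1); the proof of (2) is dual. Consider the triangle $T_i\to B\to T_i^*\to T_i[1]$. Since $\HomD(B,L_i[p])=0$ for all $p$, the object $L_i[1]$ satisfies the equations \eqref{e:dual} which characterize $L_i^*$.

Let $j\neq i$. The same triangle gives $\HomD(T_i,L_j^*[p])\cong\HomD(B,L_j^*[p])$, which vanishes for $p\neq0$. Hence $L_j^*$ lies in $\ma_T$, and its composition factors are one copy of $L_j$ and some number $a$ of copies of $L_i$. By \eqref{e:smc} for $T^*$,
\begin{equation}\label{e:vanish}
\HomD(L_j^*,L_i)=0=\HomD(L_j^*,L_i[1]).
\end{equation}
So $L_j^*$ has top $L_j$. Its radical is $L_i^a$, because $L_i$ has no self-extensions in $\ma_T$. This gives the triangle. Applying $\HomD(-,L_i[1])$ to it and using \eqref{e:vanish}, we see that the components of $f$ form a basis.
\end{proof}

\section{Silting graph of graded path algebras}
Unless stated otherwise, in this section $Q$ is a finite quiver whose arrows have non-positive degrees and which has no oriented cycle of degree zero. We put $A=kQ$ and abbreviate $\mg_U(\per A)$ to $\mg_U$.

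\subsection{Dual collections as graded modules}
We start with the observation that dual collections behave much better than silting objects.

\begin{lemma}\label{l:basic}
Let $(L_i)$ be the dual collection of a basic silting object $T$.
\begin{itemize}
\item[(1)] We have $\dim\Hom(L_i,L_j)=\delta_{ij}$, and
\[
\Hom(L_i,L_j(p))=0=\Ext^1(L_i,L_j(p))\qquad\text{for }p<0.
\]
\item[(2)] The quiver with an arrow $i\to j$ whenever $\Ext^1(L_i,L_j)\neq0$ has no loops and no oriented cycles. In particular, each $L_i$ is exceptional.
\item[(3)] For $p>0$, a nonzero map $L_i\to L_j(p)$ is injective or surjective, but not bijective.
\item[(4)] $\HomD(L_i,L_i[1])=0$ for all $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Combine \eqref{e:smc} with Lemma \ref{l:formal}(2). For the vanishing of $\Ext^1(L_i,L_i(-1))$, note that the identity of $L_i$ is not a ghost.

(2) Otherwise there is an infinite sequence $i_0,i_1,\dots$ with $\Ext^1(L_{i_{s+1}},L_{i_s})\neq0$ for all $s$. Starting from $M_0=L_{i_0}$, we construct non-split exact sequences
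\[
0\to M_s\to M_{s+1}\to L_{i_{s+1}}\to0
\]
in $\mh$. This is possible because $M_s$ maps onto $L_{i_s}$, so that $\Ext^1(L_{i_{s+1}},M_s)$ maps onto $\Ext^1(L_{i_{s+1}},L_{i_s})$.

The corresponding triangles do not split, since $H^*$ would turn a section in $\D$ into a section in $\mh$. So they are non-split exact sequences in $\ma_T$. A non-split extension with simple quotient does not enlarge the socle. Hence $M_s$ has simple socle and length $s+1$ in $\ma_T$. This is impossible for large $s$, as $\End_\D(T)$ is finite-dimensional.

(3) By (1), $\Hom(L_j(p),L_i)=0=\Ext^1(L_j(p),L_i)$. Now apply Lemma \ref{l:HR}.

(4) We have $\Ext^1(L_i,L_i)=0$ by (2), and $\Hom(L_i,L_i(1))=0$ by (3), since the two modules have the same dimension. The claim follows from Lemma \ref{l:formal}(2).
\end{proof}

By (4), Lemma \ref{l:mutation} applies to every mutation in $\per A$.

\begin{remark}\label{r:kronecker}
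The summands of $T$ need not be exceptional in $\per A$. Let $Q$ have two arrows $\alpha,\beta\colon1\to2$ of degrees $0$ and $-1$. The left mutation of $A$ at $e_2A$ is $e_1A\oplus X$, where $X=e_1A/\alpha A$. Here $\Ext^1(X,X(-1))\cong k$, so $\End_\D(X)$ has dimension two.
\end{remark}

\subsection{Descent in a face}
Fix a direct summand $U$ of a basic silting object. For $T\in\mg_U$ with dual collection $(L_i)$, put
\[
J=\{j\mid T_j\notin\add U\},\qquad\ell_U(T)=\sum_{j\in J}\dim L_j .
\]
Mutations at positions in $J$ stay in $\mg_U$. We call $T$ \emph{$U$-reduced} if $\Hom(L_i,L_j(p))=0$ for all $i,j\in J$ and $p>0$. For $d\geq0$, let $\mg^{[d]}$ be the full subgraph of $\mg_0$ on the objects $T$ with $A\geq T\geq A[d]$.

\begin{proposition}\label{p:descent}
If $T\in\mg_U$ is not $U$-reduced, there is a path in $\mg_U$ from $T$ to an object $T^*$ with $\ell_U(T^*)<\ell_U(T)$. If $U=0$ and $T\in\mg^{[d]}$, the path can be chosen in $\mg^{[d]}$ and of length at most $d$.
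\end{proposition}
\begin{proof}
Call $i\in J$ \emph{active} if $\Hom(L_i,L_j(p))$ or $\Hom(L_j,L_i(p))$ is nonzero for some $j\in J$ and $p>0$. Choose an active $i$ such that $X=L_i$ has minimal dimension. Any $j$ as above is also active, so Lemma \ref{l:basic}(3) gives $\dim L_j>\dim X$. Consequently, for $j\in J$ and $p>0$, all nonzero maps $X\to L_j(p)$ are injective and all nonzero maps $L_j\to X(p)$ are surjective.

\smallskip
\noindent{\bf Case 1: $\Hom(X,L_j(p))\neq0$ for some $j\in J$ and $p>0$.}
Choose $j$ and $p$ with $p$ minimal, and fix an embedding $X\hookrightarrow L_j(p)$. For every $l$ and every $q<p$, it induces a surjection
\[
\Ext^1(L_j(p),L_l(q))\twoheadrightarrow\Ext^1(X,L_l(q)).
\]
The source vanishes by Lemma \ref{l:basic}(1). Therefore Lemma \ref{l:formal}(2) gives
\begin{equation}\label{e:case1}
\HomD(X[-q],L_l)=\Hom(X(-q),L_l)\qquad\text{for }1\leq q\leq p .
\end{equation}
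If $l\in J$ and $q<p$, this space is zero by the minimality of $p$.

Perform $p$ successive right mutations at position $i$, and call the result $T^*$. By Lemma \ref{l:mutation}(2), the first $p-1$ mutations replace $X$ by $X(-1),\dots,X(-p+1)$ in turn, and do not change $L_l$ for $l\in J\setminus\{i\}$. The last one gives $L_i^*=X(-p)$. For $l\in J\setminus\{i\}$, it replaces $L_l$ by the cone of a morphism
\[
f_l\colon X(-p)^{a_l}\to L_l,\qquad a_l=\dim\Hom(X(-p),L_l).
\]
By \eqref{e:case1}, $f_l$ is a homomorphism of graded modules. Hence
\begin{equation}\label{e:cone}
L_l^*\cong\Cok f_l\oplus(\Ker f_l)(1).
\end{equation}
Since $L_l^*$ is indecomposable, $f_l$ is injective or surjective, and
\[
\dim L_l^*=|\dim L_l-a_l\dim X|.
\]
If $a_l>0$, then $\dim X<\dim L_l$, and $(X(-p),L_l)$ is an exceptional sequence by Lemma \ref{l:basic}. So Lemma \ref{l:inequality} gives $\dim L_l^*<\dim L_l$. As $a_j>0$, we obtain $\ell_U(T^*)<\ell_U(T)$.

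Suppose now that $U=0$ and $T\in\mg^{[d]}$. By Lemma \ref{l:order}, all $L_l$ are concentrated in degrees $-d,\dots,0$. The same is true of $X(-p)$, which embeds in $L_j$. Hence $p\leq d$, and every $X(-q)$ with $0\leq q\leq p$ is concentrated in these degrees. By \eqref{e:cone}, $L_l^*$ is a quotient of $L_l$ or a submodule of $X(-p+1)^{a_l}$. So the whole path lies in $\mg^{[d]}$, again by Lemma \ref{l:order}.

\smallskip
\noindent{\bf Case 2: $\Hom(L_j,X(p))\neq0$ for some $j\in J$ and $p>0$.}
Choose $j$ and $p$ with $p$ minimal, and fix a surjection $L_j\to X(p)$. For $q<p$, the space $\Ext^1(L_l,X(q))$ is a quotient of $\Ext^1(L_l,L_j(q-p))=0$. Thus
\[
\HomD(L_l,X[q])=\Hom(L_l,X(q))\qquad\text{for }1\leq q\leq p,
\]
and this space is zero if $l\in J$ and $q<p$.

Perform $p$ successive left mutations at position $i$. By Lemma \ref{l:mutation}(1), the first $p-1$ of them only shift $X$, as far as the indices in $J$ are concerned. The last one gives $L_i^*=X(p)$ and, for $l\in J\setminus\{i\}$,
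\[
L_l^*\cong\Ker f_l\oplus(\Cok f_l)(-1),
\]
where $f_l\colon L_l\to X(p)^{a_l}$ and $a_l=\dim\Hom(L_l,X(p))$. Again $f_l$ is injective or surjective. If $a_l>0$, Lemma \ref{l:inequality} applied to $(L_l,X(p))$ shows that $\dim L_l^*<\dim L_l$. Hence $\ell_U$ has decreased.

Finally, $X(p)$ is a quotient of $L_j$, and $L_l^*$ is a submodule of $L_l$ or a quotient of $X(p-1)^{a_l}$. The assertion on $\mg^{[d]}$ follows as in Case 1.
\end{proof}

\subsection{Reduced silting objects}
It remains to connect the objects at which the descent stops.

\begin{proposition}\label{p:reduced}
Let $T,T'\in\mg_U$ be $U$-reduced, with dual collections $(L_i)$ and $(L_i')$. After renumbering the summands of $T'$, both objects have the same index set $J$, and $L'_j\cong L_j(h_j)$ for some integers $h_j$, $j\in J$.

Moreover, $T$ and $T'$ are joined by a path in $\mg_U$ of length $\sum_{j\in J}|h_j|$. Along this path, the $j$-th dual object for $j\in J$ is always of the form $L_j(q)$ with $q$ between $0$ and $h_j$.
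\end{proposition}
\begin{proof}
Consider the subcategory
\[
\md_U=\{M\in\md\mid\HomD(U,M[p])=0\text{ for all }p\in\Z\},
\]
which depends only on $U$. An object of $\md$ lies in $\md_U$ exactly when its cohomologies with respect to $T$ have only composition factors $L_j$ with $j\in J$. So $\md_U=\thick(L_j\mid j\in J)$.

Since $T$ is $U$-reduced, Lemma \ref{l:basic}(1) shows that the modules $L_j(p)$, for $j\in J$ and $p\in\Z$, are pairwise $\Hom$-orthogonal with endomorphism algebra $k$. By \cite[Section 1.2]{R76}, the modules filtered by them form a wide subcategory $\mw$ of $\mh$, whose simple objects are exactly the $L_j(p)$.

As $\mw$ is wide and stable under shifts, the long exact cohomology sequence shows that the objects of $\md$ with cohomology in $\mw$ form a thick subcategory. It contains the $L_j$ with $j\in J$, and it is contained in the thick subcategory they generate. Hence it equals $\md_U$. Thus $\mw$ and its simple objects depend only on $U$. This proves the first assertion.

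For the second we use induction on $\sum_{j\in J}|h_j|$. If this sum is zero, then $L_j\cong L'_j\in\D_{T'}^{\geq0}$ for all $j\in J$, so $T\geq T'$ by Lemma \ref{l:order}. By symmetry $T'\geq T$, and hence $T\cong T'$.

Otherwise, exchanging $T$ and $T'$ if necessary, we may assume that $h=\max_{j\in J}h_j$ is positive. By Lemma \ref{l:basic}(2), there is an $i\in J$ with $h_i=h$ such that $\Ext^1(L_j,L_i)=0$ for all $j\in J$ with $h_j=h$. For $j\in J$ with $h_j<h$, Lemma \ref{l:basic}(1) for $T'$ gives
\[
\Ext^1(L_j,L_i)\cong\Ext^1(L'_j,L'_i(h_j-h))=0 .
\]
We also have $\Hom(L_j,L_i(1))=0$ for $j\in J$, because $T$ is $U$-reduced. So $\HomD(L_j,L_i[1])=0$ for all $j\in J$.

By Lemma \ref{l:mutation}(1), the left mutation of $T$ at $T_i$ replaces $L_i$ by $L_i(1)$ and keeps $L_j$ for $j\in J\setminus\{i\}$. The new object is $U$-reduced, and the sum has dropped by one.
\end{proof}

\subsection{Main result}
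The two propositions combine to give our main theorem.

\begin{theorem}\label{t:main}
Let $Q$ be a finite quiver whose arrows have non-positive degrees and which has no oriented cycle of degree zero. Let $A=kQ$, with zero differential.
\begin{itemize}
\item[(1)] Every face of the silting graph of $\per A$ is connected. In particular, $\per A$ is silting-connected.
\item[(2)] For every $d\geq0$, the graph $\mg^{[d]}$ is connected. If $T\in\mg^{[d]}$ has dual collection $(L_i)$, then its distance from $A$ in $\mg^{[d]}$ is at most $d\sum_{i=1}^n\dim L_i$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{p:descent} and induction on $\ell_U$, every vertex of $\mg_U$ is connected in $\mg_U$ to a $U$-reduced one. Any two of the latter are connected in $\mg_U$ by Proposition \ref{p:reduced}.

(2) Since $\ell_0\geq n$, at most $\ell_0(T)-n$ applications of Proposition \ref{p:descent} lead from $T$ to a $0$-reduced object $T'$. The resulting path lies in $\mg^{[d]}$ and has length at most $d(\ell_0(T)-n)$.

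The object $A$ is $0$-reduced as well. By Proposition \ref{p:reduced} and Lemma \ref{l:order}, the dual collection of $T'$ is $(S_j(h_j))$ with $0\leq h_j\leq d$, and $T'$ is joined to $A$ in $\mg^{[d]}$ by a path of length at most $dn$. Adding the two lengths gives the bound.
\end{proof}

\begin{corollary}\label{c:acyclic}
Let $Q$ be a finite acyclic quiver with arbitrary integer degrees. Then every face of the silting graph of $\per kQ$ is connected.
\end{corollary}
\begin{proof}
For integers $h_i$, the dg endomorphism algebra of $\bigoplus_i(e_ikQ)[h_i]$ is the path algebra of $Q$ in which $\alpha\colon i\to j$ has degree $\deg\alpha-h_i+h_j$. Its perfect derived category is equivalent to $\per kQ$ by \cite{Keller}. As $Q$ is acyclic, the $h_i$ can be chosen so that all the new degrees are non-positive.
\end{proof}

When all arrows have degree zero, we recover the theorem of Aihara and Iyama \cite[Theorem 3.1]{AI} for hereditary algebras over $k$. The proof above does not use the transitivity of the braid group action.

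\section{Silting graph of radical square zero algebras}
In this section we pass to finite-dimensional algebras by Koszul duality. We use the notation of Section \ref{ss:graded}, where the signs of the degrees are arbitrary.

\subsection{Finite global dimension}
Let $\Lambda$ be a basic finite-dimensional algebra with $\rad^2\Lambda=0$, and let $P_1,\dots,P_n$ be its indecomposable projective modules. Let $m_{ij}$ be the dimension of the space of non-invertible maps $P_i\to P_j$. These numbers determine $\Lambda$ up to isomorphism.

Given integers $h_1,\dots,h_n$, let $Q$ be the graded quiver with $m_{ij}$ arrows $i\to j$, each of degree $1+h_i-h_j$. The total degree of an oriented cycle is its length, so the standing assumption of Section \ref{ss:graded} holds. The following form of Koszul duality is standard.

\begin{lemma}\label{l:koszul}
There is a triangle equivalence $\mathsf{K}^b(\proj\Lambda)\simeq\md$ which sends $\Lambda$ to $V=\bigoplus_{i=1}^nS_i[h_i]$.
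\end{lemma}
\begin{proof}
By \eqref{e:ext-simples} and Lemma \ref{l:formal}(2), we have $\HomD(V,V[p])=0$ for $p\neq0$. Moreover, $\End_\D(V)$ is spanned by the identities of the summands together with the ghosts, and the ghosts $S_i[h_i]\to S_j[h_j]$ form a space of dimension $m_{ij}$. Lemma \ref{l:formal}(3) now gives $\End_\D(V)\cong\Lambda$. Every object of $\mh$ is filtered by shifts of the $S_i$, so $\thick V=\md$. Thus $V$ is a tilting object of $\md$, and the claim follows from \cite{Keller}.
\end{proof}

\begin{theorem}\label{t:rad2}
Let $\Lambda$ be a finite-dimensional algebra with $\rad^2\Lambda=0$ and finite global dimension. Then $\Lambda$ is silting-connected, and every face of its silting graph is connected.
\end{theorem}
\begin{proof}
We may assume that $\Lambda$ is basic. The syzygy of a simple module is the direct sum of the simple modules at the ends of the arrows leaving its vertex. So the quiver of $\Lambda$ is acyclic, and we can number the projectives so that $m_{ij}=0$ unless $i<j$.

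Take $h_i=i$. Then $Q$ is acyclic and non-positively graded. The algebra $A=kQ$ is finite-dimensional and its simple modules are perfect, so $\md=\per A$. The result follows from Lemma \ref{l:koszul} and Theorem \ref{t:main}.
\end{proof}

\subsection{Infinite global dimension}
Fix an integer $r\geq8$. Let $\Lambda_r$ be the radical square zero algebra with $n=2$ and $m_{ij}=r$ for all $i,j\in\{1,2\}$. We apply Lemma \ref{l:koszul} with $h_1=h_2=0$. Thus all arrows of $Q$ have degree one, and $\Lambda_r$ corresponds to $V=S_1\oplus S_2$.

For $M\in\mh$, put
\[
M_i^q=\dim M^qe_i,\qquad|M|^q=M_1^q+M_2^q,\qquad\|M\|^2=\sum_q(|M|^q)^2 .
\]
By \eqref{e:ext-simples}, the Euler form is
\begin{equation}\label{e:euler}
\langle M,N\rangle=\sum_{i,q}M_i^qN_i^q-r\sum_q|M|^q\,|N|^{q+1}.
\end{equation}
Replacing $N$ by $N(-1)$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e:bounds}
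-\langle M,M(-1)\rangle\geq(r-1)\|M\|^2,\qquad-\langle M,N(-1)\rangle\leq r\|M\|\,\|N\| .
\end{equation}

\begin{lemma}\label{l:two}
Let $T$ be a basic silting object of $\md$ which is not a shift of $V$. Then $T=X\oplus Y$ with exceptional modules $X$ and $Y$ such that
\[
\dim\Hom(X,Y)\geq2,\qquad\Hom(Y,X)=0,\qquad\HomD(Y,X)\neq0 .
\]
\end{lemma}
\begin{proof}
The object $T$ has two indecomposable summands $X$ and $Y$. By Lemma \ref{l:formal}(2),
\begin{equation}\label{e:silting}
\Hom(T,T(p))=0\quad(p>0),\qquad\Ext^1(T,T(p))=0\quad(p\geq0).
\end{equation}
So $X$ and $Y$ are exceptional. Suppose that there are nonzero maps in both directions. By Lemma \ref{l:HR}, one of them is a proper surjection and the other a proper injection. They compose to a nonzero non-invertible endomorphism of $X$ or $Y$, which is absurd. Hence we may assume that $\Hom(Y,X)=0$. Put
\begin{align*}
a&=\dim\Hom(X,Y),&c&=-\langle Y,X(-1)\rangle,\\
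\varepsilon_X&=-\langle X,X(-1)\rangle,&\varepsilon_Y&=-\langle Y,Y(-1)\rangle .
\end{align*}

We first prove that
\begin{equation}\label{e:key}
ac=\varepsilon_X+\varepsilon_Y-2r .
\end{equation}
The group $K_0(\mh)$ is a free $\Z[t^{\pm1}]$-module with basis $[S_1],[S_2]$, where $t[M]=[M(1)]$. By \eqref{e:silting}, the sequence
\[
(X(p),Y(p),X(p-1),Y(p-1),\dots,X(-p),Y(-p))
\]
is exceptional for every $p\geq0$. The union of the wide subcategories generated by these sequences is wide and stable under shifts, so its objects form a thick subcategory of $\md$. Since $\thick T=\md$, this union is $\mh$. By Lemma \ref{l:CB} and the comment after it, $[X]$ and $[Y]$ generate $K_0(\mh)$ over $\Z[t^{\pm1}]$. Hence they form a basis.

The form
\[
\chi(M,N)=\sum_{p\in\Z}\langle M,N(-p)\rangle\,t^p
\]
is sesquilinear with respect to $t\mapsto t^{-1}$. The units of $\Z[t^{\pm1}]$ are the elements $\pm t^m$, so its Gram determinant is the same in every basis. Since $\chi(S_i,S_j)=\delta_{ij}-rt$, this determinant is $1-2rt$. In the basis $[X],[Y]$, the Gram matrix has polynomial entries by \eqref{e:silting}, and it has the shape
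\[
\begin{pmatrix}1-\varepsilon_Xt+O(t^2)&a+O(t)\\-ct+O(t^2)&1-\varepsilon_Yt+O(t^2)\end{pmatrix}.
\]
Comparing the coefficients of $t$ in the determinant gives \eqref{e:key}.

Next, $X$ and $Y$ are not both simple. Otherwise they are $S_1(p)$ and $S_2(q)$ in some order, since they form a basis. Then \eqref{e:ext-simples} and \eqref{e:silting} force $p=q$, so that $T$ is a shift of $V$.

If $X$ is simple, then $\|X\|=1$ and $\varepsilon_X=r$. If $X$ is not simple, some arrow acts nontrivially on it, so $\sum_q|X|^q|X|^{q+1}\geq1$. Then $\langle X,X\rangle=1$ and \eqref{e:euler} give $\|X\|^2\geq r+1\geq9$, and \eqref{e:bounds} gives $\varepsilon_X>r$. The same holds for $Y$. Therefore
\[
\|X\|\,\|Y\|\geq3\qquad\text{and}\qquad\varepsilon_X+\varepsilon_Y>2r .
\]
By \eqref{e:key}, both $a$ and $c$ are positive. In particular $\Ext^1(Y,X(-1))\neq0$, and so $\HomD(Y,X)\neq0$.

Finally, suppose that $a=1$. Then \eqref{e:bounds} and \eqref{e:key} yield
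\[
2(r-1)\|X\|\,\|Y\|-2r\leq\varepsilon_X+\varepsilon_Y-2r=c\leq r\|X\|\,\|Y\| .
\]
Hence $3(r-2)\leq2r$, which contradicts $r\geq8$.
\end{proof}

\begin{theorem}\label{t:forest}
For $r\geq8$, the silting graph of $\Lambda_r$ is a forest, and the objects $\Lambda_r[p]$, $p\in\Z$, lie in pairwise different components. In particular, $\Lambda_r$ is not silting-connected.
\end{theorem}
\begin{proof}
We work in $\md$. By Lemma \ref{l:two}, the shifts of $V$ are the only basic silting objects of dimension two. No two of them are adjacent, as they have no common summand. We claim that any other basic silting object $T$ has at most one neighbour of dimension at most $\dim T$.

Write $T=X\oplus Y$ as in Lemma \ref{l:two}, and put $x=\dim X$ and $y=\dim Y$. We have $x\neq y$ by Lemma \ref{l:HR}. The cone of a morphism $f\colon M\to N$ in $\md$ has dimension
\[
\dim M+\dim N-2\operatorname{rank}H^*f .
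\]
The left mutation at $Y$ and the right mutation at $X$ are defined by approximations $Y\to X^b$ and $Y^{b'}\to X$. These are ghosts because $\Hom(Y,X)=0$, and $b,b'\geq1$ because $\HomD(Y,X)\neq0$. So both mutations increase the dimension.

The two other mutations are defined by approximations $X\to Y^b$ and $X^{b'}\to Y$. Since $\End(X)=k=\End(Y)$ in $\mh$, the components of either approximation induce a spanning set of $\Hom(X,Y)$ on cohomology. Hence $b,b'\geq2$. If $x<y$, the left mutation at $X$ replaces $X$ by an object of dimension at least $2y-x>x$. If $y<x$, the right mutation at $Y$ replaces $Y$ by an object of dimension at least $2x-y>y$. So at least three of the four mutations increase the dimension, which proves the claim.

Suppose that the graph contains a cycle, or a path without repeated vertices between two different shifts of $V$. Choose a vertex $T$ of maximal dimension on it. Since shifts of $V$ are never adjacent, $\dim T>2$. In particular, $T$ is not an end of the path. So $T$ has two different neighbours of dimension at most $\dim T$, contrary to the claim.
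\end{proof}

\end{document}
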